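\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zd}{{\mathbb Z}^d}
\def\P{{\mathbf P}}

\begin{document}

\title[A short proof of extinction at criticality]
{A short proof that the critical contact process in a randomly evolving environment dies out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steif and Warfheimer adapted the block construction of Bezuidenhout and Grimmett to show that Broman's contact process in a randomly evolving environment dies out at criticality. We give a shorter, self-contained proof. It tracks only one spatial coordinate, and its length scale is a quantile of the range of the process. Steering through a chain of blocks is replaced by a single condition: an infected segment centered in a slab is likely to produce, at a fixed later time, one centered in a narrower slab. The ordinary contact process is a special case.
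\end{abstract}

\maketitle

\section{Introduction and main results}

In the contact process of Harris \cite{Harris}, every site of $\Zd$, $d\geq1$, is healthy or infected. An infected site recovers at rate $1$ and transmits the infection to each neighbor at rate $\lambda$. The process \emph{survives} if an infection started at one site has positive probability of lasting forever, and \emph{dies out} otherwise. The two regimes are separated by a critical value $\lambda_c\in(0,\infty)$, and the behavior at this value was determined in \cite{BG}.

\begin{theorem}[Bezuidenhout and Grimmett]\label{thm:BG}
For every $d\geq 1$, the contact process on $\Zd$ with $\lambda=\lambda_c$ dies out.
\end{theorem}

Recovery rates that are random but constant in time were considered by Bramson, Durrett and Schonmann \cite{BDS}. Broman \cite{Broman} let them fluctuate. His \emph{contact process in a randomly evolving environment} (CPREE) is a Markov process $(B_t,C_t)$ on $\{0,1\}^{\Zd}\times\{0,1\}^{\Zd}$, where $B_t$ is the \emph{background} and $C_t$ is the set of infected sites. (We identify configurations with subsets of $\Zd$.) Its parameters are
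\begin{equation}\label{eq:param}
p\in[0,1],\qquad \gamma>0,\qquad \delta_0\geq\delta_1>0,
\end{equation}
and the transitions at a site $x$ are
\[
\begin{array}{ll}
\text{transition}\qquad\qquad & \text{rate}\\[4pt]
B(x):\ 0\to1 & \gamma p\\
B(x):\ 1\to0 & \gamma(1-p)\\
C(x):\ 0\to1 & \text{number of infected neighbors of $x$}\\
C(x):\ 1\to0 & \delta_{B(x)}.
\end{array}
\]
Write $C_t^{\beta,A}$ for the infected set when $(B_0,C_0)=(\beta,A)$. Steif and Warfheimer \cite[Theorem~1.2]{SW} showed that the initial state does not affect the possibility of survival.

\begin{theorem}[Steif and Warfheimer]\label{thm:init}
Fix the parameters. If
\[
\P[\,C_t^{\beta,A}\neq\emptyset\ \forall t\geq0\,]>0
\]
for one background $\beta$ and one finite nonempty set $A$, then this holds for all of them.
\end{theorem}

In that case we say that the CPREE \emph{survives}. A random initial background, such as a product measure of any density, clearly gives the same notion. For fixed $\gamma,\delta_0,\delta_1$, let $p_c$ be the infimum of the values of $p$ at which the CPREE survives, with $p_c=1$ if there are none. Our purpose is to give a short proof of the main result of \cite{SW}, which is Theorem~1.4 there. It costs nothing to let all the parameters vary.

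\begin{theorem}\label{thm:main}
The parameters at which the CPREE survives form a relatively open subset of the set \eqref{eq:param}. In particular, survival at $p>0$ implies survival at $p-\delta$ for some $\delta>0$, and if $p_c\in(0,1]$, then the CPREE dies out at $p_c$.
\end{theorem}

The case $\delta_0=\delta_1=1/\lambda$ gives Theorem~\ref{thm:BG} after a change of time scale. We do not assume Theorem~\ref{thm:BG}, and we include a proof of Theorem~\ref{thm:init}. Beyond textbook probability, the only result we quote is the Harris--FKG inequality.

The proof in \cite{SW} follows the construction of \cite{BG} as presented by Liggett \cite{Liggett}. The same construction was extended to attractive spin systems by Bezuidenhout and Gray \cite{BGray}, and adapted to other evolving environments by Remenik \cite{Remenik} and by Seiler and Sturm \cite{SS}. Our proof keeps its strategy. From \cite{BG} we take the idea of a finite condition stated in terms of fully infected seeds, the use of positive correlations to control the direction of spread and to balance space against time, and the dynamic comparison with oriented percolation. From \cite{SW} we take the graphical representation, the device of restarting the background from all zeros, and the idea of the proof of Theorem~\ref{thm:init}. The ergodicity argument in Lemma~\ref{lem:seed} is due to H\"aggstr\"om and is recorded in \cite{SW}.

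The simplification comes from three changes.
\begin{itemize}
\item[--] Seeds are line segments and blocks are slabs, unbounded in all directions but the first. There are no orthants, and the geometry is the same in every dimension.
\item[--] We fix a large time and take the width of the slab to be a low quantile of the range of the \emph{unrestricted} process. The minimality of the quantile makes it likely that the boundary is reached, and seeds near the boundary are found at the first visits to successive hyperplanes. This removes the count of infected points on the sides of a box and the limiting argument along growing boxes \cite[Lemma~4.4 to Theorem~4.7]{SW}.
\item[--] Neighboring blocks overlap so much that one seed serves both successors of a block. It is then enough to move a seed inwards once and let it wait. This removes the two rounds of iterated steering and the slanted blocks \cite[Lemmas~4.9 and~4.10]{SW}.
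\end{itemize}

Section~\ref{sec:prelim} sets up the graphical representation. Theorem~\ref{thm:init} is proved in Section~\ref{sec:init} and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Some preliminaries}\label{sec:prelim}

Attach to each site $x$ the following Poisson processes on $(0,\infty)$, all independent. Their points are the \emph{marks at $x$}.
\begin{itemize}
\item[--] \emph{Up marks} at rate $\gamma p$ and \emph{down marks} at rate $\gamma(1-p)$.
\item[--] \emph{Strong recovery marks} at rate $\delta_1$ and \emph{weak recovery marks} at rate $\delta_0-\delta_1$.
\item[--] For each neighbor $y$ of $x$, \emph{arrows} from $x$ to $y$ at rate $1$.
\end{itemize}
Thus an arrow is a mark at the site it leaves. Almost surely no two marks are simultaneous. The background \emph{started from $\beta$ at time $s$} equals $1$ or $0$ at $(x,t)$ according as the last up or down mark at $x$ in $(s,t]$ is up or down. It equals $\beta(x)$ if there is no such mark. For $s=0$ we denote it by $B_t^\beta(x)$.

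\begin{defin}
A \emph{path} from $(x,s)$ to $(y,t)$ moves forward in time and can change site only by following an arrow at a time in $(s,t]$. It is \emph{$\beta$-active} if, during $(s,t]$, it meets no strong recovery mark, and no weak recovery mark at a point where the background started from $\beta$ at time $s$ equals $0$. \emph{Active} means $\emptyset$-active.
\end{defin}

The CPREE is realized by letting $C_t^{\beta,A}$ be the set of sites reached at time $t$ by $\beta$-active paths from $A\times\{0\}$. We abbreviate $C_t^{\emptyset,A}$ to $C_t^A$. The expected number of paths from $(0,0)$ to time $t$ with exactly $k$ jumps is
\begin{equation}\label{eq:count}
(2dt)^k/k!.
\end{equation}
So for finite $A$, the process $C^{\beta,A}$ is right-continuous and, in bounded time, visits finitely many sites and makes finitely many jumps.

The set $C_t^{\beta,A}$ is increasing in $\beta$ and equals $\bigcup_{x\in A}C_t^{\beta,\{x\}}$. A concatenation of active paths is active, since a background restarted from $\emptyset$ lies below the one already running. The active paths that stay in $S\times[s,t]$ are determined by the marks in $S\times(s,t]$.

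Call an event \emph{increasing} if it is preserved by adding arrows or up marks and by deleting recovery marks or down marks, and call its complement \emph{decreasing}. Each of these operations keeps active paths active. The Harris--FKG inequality for Poisson processes \cite[Theorem~20.4]{LP} states that
\begin{equation}\label{eq:FKG}
\P[E\cap F]\geq\P[E]\,\P[F]\qquad\text{if $E$ and $F$ are decreasing.}
\end{equation}

Finally, let $e_1=(1,0,\dots,0)$ and define the segments and slabs
\[
D_n=\{\,je_1:|j|\leq n\,\},\qquad S_r=\{\,x\in\Zd:|x_1|\leq r\,\}.
\]
Let $G_n(x,t)$ be the event that, during $(t,t+1]$, the sites $x,x+e_1,\dots,x+2ne_1$ have no recovery marks and there are arrows $x\to x+e_1\to\dots\to x+2ne_1$ at increasing times. It depends only on the marks at these sites during $(t,t+1]$, and its probability $g_n>0$ does not depend on $(x,t)$. When it occurs, active paths within these sites lead from $(x,t)$ to every point of $(x+ne_1+D_n)\times\{t+1\}$.

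\section{Proof of Theorem \ref{thm:init}}\label{sec:init}

By monotonicity, additivity and translation invariance, it suffices to show that if $C^{\Zd,\{0\}}$ survives with positive probability, then so does $C^{\emptyset,\{0\}}$.

Put $\kappa=1/(12d)$. By \eqref{eq:count}, the probability that some path from $(0,0)$ makes $k$ jumps by time $\kappa k$ is at most $(k/6)^k/k!\leq2^{-k}$. The probability that some site of $[-k,k]^d$ has no up or down mark by time $\kappa(k-1)$ is at most $(2k+1)^de^{-\gamma\kappa(k-1)}$. Both bounds are summable in $k$. By the Borel--Cantelli lemma, there is almost surely a time after which paths from $(0,0)$ visit only points where $B^\emptyset$ and $B^{\Zd}$ agree.

For $x\in\Zd$ and an integer $m\geq1$, let $E_{x,m}$ be the event that there are paths from $(x,m)$ to arbitrarily late times which meet no strong recovery mark, and no weak recovery mark at a point where $B^\emptyset=0$. The sets $C_m^{\Zd,\{0\}}$ are finite, so survival of $C^{\Zd,\{0\}}$ almost surely implies one of these countably many events. Fix $x$ and $m$ with $\P[E_{x,m}]>0$. This event is independent of the arrows and recovery marks up to time $m$. With positive probability, those provide a path from $(0,0)$ to $(x,m)$ that meets no recovery mark at all. If this happens together with $E_{x,m}$, then $C^{\emptyset,\{0\}}$ survives. \qed

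\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Given $n$ and a set $S\subseteq\Zd$, we write
\[
(x,s)\Rightarrow(y,t)\text{ in }S
\]
if every point of $(y+D_n)\times\{t\}$ is reached from $(x+D_n)\times\{s\}$ by an active path that stays in $S$. This relation is transitive, and it forces $y\in S$. As an event, it is increasing and depends only on the marks in $S\times(s,t]$.

The proof rests on the following condition, in which $n,\ell\geq1$ are integers, $T>0$ and $0<\eta<1$:
\begin{equation}\label{eq:crit}
\P[\,(x,0)\Rightarrow(y,2T)\text{ in }S_{5\ell}\text{ for some }y\in S_{2\ell}\,]>1-\eta
\qquad\forall x\in S_{3\ell}.
\end{equation}
We show that survival implies \eqref{eq:crit} with arbitrarily small $\eta$, that \eqref{eq:crit} with $\eta=6^{-24}$ implies survival, and that \eqref{eq:crit} is stable under small changes of the parameters. The first step is to find infected segments at a prescribed time, with no control of their position.

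\begin{lemma}\label{lem:seed}
Suppose that the CPREE survives, and let $\eta>0$. There is an $n\geq1$ such that, for every $m\geq1$,
\[
\limsup_{t\to\infty}\P[\,C_t^{D_n}\text{ contains no translate of }D_m\,]<\eta.
\]
\end{lemma}

\begin{proof}
The event that $C^{\{je_1\}}$ survives for some $j\in\Z$ has positive probability by Theorem~\ref{thm:init}. It is invariant under the shift by $e_1$, so by ergodicity it has probability one. We can therefore choose $n$ so that $\xi_t=C_t^{D_n}$ becomes empty with probability $\rho<\eta$.

Fix $N\geq1$. If each site of $\xi_t$ has a strong recovery mark and no outgoing arrow during $(t,t+1]$, then $\xi_{t+1}=\emptyset$. Hence, with $c=(1-e^{-\delta_1})e^{-2d}$,
\[
c^N\,\P[\,1\leq|\xi_t|\leq N\,]\leq\P[\,\xi_t\neq\emptyset,\ \xi_{t+1}=\emptyset\,]\longrightarrow0
\qquad\text{as }t\to\infty.
\]
If $|\xi_t|>N$, then at least $N/(2m+1)$ sites $x\in\xi_t$ have the same first coordinate modulo $2m+1$. Given the marks up to time $t$, the corresponding events $G_m(x,t)$ are independent, and each of them puts a translate of $D_m$ in $\xi_{t+1}$. The upper limit in the lemma is thus at most $\rho+(1-g_m)^{N/(2m+1)}$. Let $N\to\infty$.
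\end{proof}

The next lemma provides two moves for an infected segment. In the first, it waits for a prescribed time without drifting to the left. In the second, it travels a definite distance to the right, and the time is only bounded above.

\begin{lemma}\label{lem:moves}
Suppose that the CPREE survives, and let $0<\epsilon<1$. There are integers $n,\ell\geq1$ and a time $T\geq3$ with the following properties.
\begin{itemize}
\item[(a)] For every $s\in[T/3,T]$,
\[
\P[\,(0,0)\Rightarrow(y,s)\text{ in }S_{2\ell}\text{ for some $y$ with }y_1\geq0\,]>1-\epsilon.
\]
\item[(b)] We have
\[
\P[\,(0,0)\Rightarrow(y,t)\text{ in }S_{2\ell}\text{ for some $t\leq T+1$ and $y$ with }y_1\geq\ell\,]>1-2\epsilon.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take $n$ from Lemma~\ref{lem:seed} with $\eta=\epsilon^4$. Choose an integer $J\geq1$ with $(1-g_n)^J<\epsilon$, put $m=2J(2n+1)$, and choose $T\geq3$ so that
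\begin{equation}\label{eq:T}
\P[\,C_s^{D_n}\text{ contains no translate of }D_m\,]<\epsilon^4\qquad\forall s\geq T/3.
\end{equation}
The range
\[
R=\max\{\,|x_1|:x\in C_t^{D_n}\text{ for some }t\leq T\,\}
\]
is almost surely finite. Define the integer $\ell$ by
\begin{equation}\label{eq:quantile}
\P[\,R\leq2\ell-2\,]<\epsilon^2\leq\P[\,R\leq2\ell\,].
\end{equation}
Every translate of $D_m$ contains a site with $|x_1|\geq m$, so \eqref{eq:T} gives $\P[R<m]<\epsilon^4$. It follows that $2\ell\geq m$, that is, $\ell\geq J(2n+1)$.

\smallskip
(a) Let $F_+$ be the complement of the event in (a), and let $F_-$ be its image under the reflection $x_1\mapsto-x_1$. If $R\leq2\ell$, then no active path from $D_n\times\{0\}$ leaves $S_{2\ell}$ by time $T$. If $F_+$ and $F_-$ also occur, then $C_s^{D_n}$ contains no translate of $D_n$, and hence none of $D_m$. These three events are decreasing, so \eqref{eq:FKG}, \eqref{eq:T} and \eqref{eq:quantile} give
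\[
\epsilon^2\,\P[F_+]^2\leq\P[\,\{R\leq2\ell\}\cap F_+\cap F_-\,]<\epsilon^4.
\]

\smallskip
(b) For $n<|k|\leq2\ell$, let $\sigma_k\leq\infty$ be the first time at which an active path from $D_n\times\{0\}$, staying in $S_{2\ell}$, reaches the hyperplane $\{x_1=k\}$. When $\sigma_k<\infty$, let $z_k$ be the site reached. A path stopped when it first has $|x_1|=2\ell-1$ stays in $S_{2\ell}$. Hence $R\geq 2\ell-1$ implies that $\sigma_{2\ell-1}\leq T$ or $\sigma_{-(2\ell-1)}\leq T$. By reflection, \eqref{eq:FKG} and \eqref{eq:quantile},
\begin{equation}\label{eq:exit}
\P[\,\sigma_{2\ell-1}>T\,]^2\leq\P[\,R\leq2\ell-2\,]<\epsilon^2.
\end{equation}

Consider the $J$ levels $k=\ell+j(2n+1)$, $0\leq j<J$. They satisfy $k>n$ and $k+2n\leq2\ell-1$. Let $U_k$ be the event that $\sigma_k\leq T$ and $G_n(z_k,\sigma_k)$ fails. Condition on the marks, at all times, in the half-space $\{x_1<k\}$. These determine $(z_k,\sigma_k)$, as well as $U_{k'}$ for all levels $k'<k$. On the other hand, for $z$ in the hyperplane $\{x_1=k\}$, the event $G_n(z,t)$ involves only marks in $\{k\leq x_1\leq k+2n\}$. So $U_k$ has conditional probability at most $1-g_n$, and the probability that all $J$ events $U_k$ occur is at most $(1-g_n)^J<\epsilon$.

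Together with \eqref{eq:exit}, this shows that with probability greater than $1-2\epsilon$ we have $\sigma_{2\ell-1}\leq T$ and some $U_k$ fails. Then $\sigma_k\leq\sigma_{2\ell-1}\leq T$, so $G_n(z_k,\sigma_k)$ occurs and $(0,0)\Rightarrow(z_k+ne_1,\sigma_k+1)$ in $S_{2\ell}$.
\end{proof}

Three moves now give \eqref{eq:crit}.

\begin{prop}\label{prop:nec}
If the CPREE survives, then for every $\eta\in(0,1)$ there are $n,\ell,T$ for which \eqref{eq:crit} holds.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:moves} with $\epsilon=\eta/4$. By translation and reflection, both moves can be made from any space-time point and in either direction. We go right if the current center has first coordinate at most $0$, and left otherwise. If several new centers are available, we take the first in a fixed enumeration of $\Zd$.

Start from $(x,0)$ with $x\in S_{3\ell}$. Make move (b), stopping at the first time $\tau\leq T+1$ at which it succeeds. The first coordinate moves in the chosen direction by an amount in $[\ell,2\ell]$, so the new center is in $S_{2\ell}$. Next make move (a) twice, each time with
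\[
s=T-\tau/2\in[T/3,T].
\]
These moves have displacements in $[0,2\ell]$ in the chosen direction, so they keep the center in $S_{2\ell}$. They end at time $\tau+2s=2T$. Every move starts from a center in $S_{3\ell}$, so all the paths used stay in $S_{5\ell}$.

Each move begins at a stopping time and uses only later marks. Its starting center, its direction and, for (a), its duration are known at that time. By the strong Markov property, the probability that some move fails is less than $2\epsilon+\epsilon+\epsilon=\eta$.
\end{proof}

For the converse we use the classical contour argument for oriented percolation (see \cite[Section~10]{Durrett}), which is short enough to give in full.

\begin{prop}\label{prop:suff}
If \eqref{eq:crit} holds for some $n,\ell,T$ with $\eta=6^{-24}$, then the CPREE survives.
\end{prop}

\begin{proof}
To a vertex $v=(a,b)\in\{0,1,2,\dots\}^2$ assign the time $t_v=2T(a+b)$ and the slabs $S_r^v=(a-b)\ell e_1+S_r$. The \emph{successors} of $v$ are $(a+1,b)$ and $(a,b+1)$. Call $v$ \emph{occupied} if $C_{t_v}^{D_n}\supseteq x+D_n$ for some $x\in S_{3\ell}^v$, and let $x_v$ be the first such $x$. Call $v$ \emph{bad} if it is occupied and there is no $y\in S_{2\ell}^v$ with
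\[
(x_v,t_v)\Rightarrow(y,t_v+2T)\text{ in }S_{5\ell}^v.
\]
The origin is occupied. Moreover $S_{2\ell}^v\subseteq S_{3\ell}^w$ for both successors $w$ of $v$. So if $v$ is occupied and not bad, then both of its successors are occupied.

Given the marks up to time $2Tk$, each vertex with $a+b=k$ is bad with conditional probability at most $\eta$, by \eqref{eq:crit}. Among these vertices, those with a common value of $a$ modulo $6$ have disjoint slabs $S_{5\ell}^v$, so they are bad conditionally independently. Any finite set $V$ of vertices has at least $|V|/6$ elements with a common value of $a$ modulo $6$. Conditioning successively in $k$ therefore gives
\begin{equation}\label{eq:bad}
\P[\,\text{all vertices of $V$ are bad}\,]\leq\eta^{|V|/6}.
\end{equation}

Let $W$ be the smallest set that contains the origin and contains both successors of each of its vertices that is not bad. All vertices of $W$ are occupied, so $W$ is finite if $C^{D_n}$ becomes empty. In that case, consider the union of the unit squares centered at the vertices of $W$. Its outer boundary is a lattice circuit through $(-\frac12,-\frac12)$, of some length $j\geq4$. Traverse it counterclockwise. Exactly $j/2$ steps go up or left. Each of them has a vertex of $W$ on its left, and on its right a successor of that vertex which is not in $W$. The vertex on the left is therefore bad. No vertex arises in this way more than twice, so the circuit determines a set of at least $j/4$ vertices, all bad. There are at most $3^j$ possible circuits of length $j$, and \eqref{eq:bad} yields
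\[
\P[\,C_t^{D_n}=\emptyset\text{ for some }t\,]\leq\sum_{j\geq4}3^j\eta^{j/24}=\sum_{j\geq4}2^{-j}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the CPREE survives at the given parameters. By Proposition~\ref{prop:nec}, \eqref{eq:crit} holds with $\eta=6^{-24}$ for some $n,\ell,T$. By translation invariance in the last $d-1$ coordinates, \eqref{eq:crit} amounts to finitely many strict inequalities, one for each $x=je_1$ with $|j|\leq3\ell$. Each of the events involved is witnessed by finitely many paths. So the inequalities remain true when $S_{5\ell}$ is replaced by $S_{5\ell}\cap[-r,r]^d$ with $r$ large enough.

The truncated events depend on finitely many Poisson processes on $(0,2T]$, whose joint law is continuous in total variation as a function of the rates. Hence \eqref{eq:crit} holds, with the same $n,\ell,T,\eta$, at all nearby parameters. By Proposition~\ref{prop:suff}, the CPREE survives there. In particular, if $p_c>0$, then survival at $p_c$ would imply survival at some $p<p_c$, contrary to the definition of $p_c$.
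\end{proof}

\begin{remark}
The construction in \cite{SW} also gives survival at $p-\delta$ inside a tube around the first axis. This can be recovered as follows. Run the last proof with $\eta=(6^{-24})^{2^{d-1}}$. Each truncated event is the union of $2^{d-1}$ increasing events of equal probability, obtained by prescribing $y_i\geq0$ or $y_i\leq0$ for each $i\geq2$. By \eqref{eq:FKG}, each of these fails with probability less than $6^{-24}$. Now repeat the proof of Proposition~\ref{prop:suff} for the process restricted to $\Z\times[-2r,2r]^{d-1}$. Admit only centers in $\Z\times[-r,r]^{d-1}$, and use at $x_v$ the translate of the truncated event whose signs point towards the axis. The new center is again admissible and the paths stay in the tube, so the restricted process survives with positive probability.
\end{remark}

\begin{remark}
For the ordinary contact process the background plays no role, and Section~\ref{sec:init} is not needed. The rest of the proof uses only that the factor $\Z^{d-1}$ is a locally finite vertex-transitive graph. With $2d$ replaced by the degree and $[-r,r]^d$ by a ball, it proves Theorem~\ref{thm:BG} on $\Z\times H$ for every connected graph $H$ of this kind. On general groups, extinction at criticality is not known \cite{CS}.
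\end{remark}

Both parts of Lemma~\ref{lem:moves} use the reflection $x_1\mapsto-x_1$, whereas the theorem of Bezuidenhout and Gray \cite{BGray} needs no such symmetry. This leaves a question: is there a comparably short proof for systems without a reflection?

\end{document}
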